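# Short Proofs for the Monadic Second-Order Logic of Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation is a finite set with two linear orders, so its properties can be stated in first-order (FO) or monadic second-order (MSO) logic. Jelínek and Opler proved two main theorems in this setting. The merge of two copies of $\mathrm{Av}(\alpha)$ is not FO-definable when $\alpha$ is simple of length at least 4, and MSO model checking is hard in every class with the poly-time computable long path property. We give short, self-contained proofs of both at full strength. The first encodes a cycle along a direct sum. The second reads an adjacency matrix off a square grid in the incidence graph.

## 1 Introduction

By Courcelle's theorem [4], bounded tree-width makes every MSO property of graphs easy to test. In the other direction, the usual source of hardness is a large labeled grid, in which MSO can read the adjacency matrix of an arbitrary graph (see [5]).

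For permutations, Albert, Bouvel and Féray [1] studied FO logic in the theory of two orders, TOTO. Jelínek and Opler [7] continued with MSO. They showed that the MSO-definable class $\mathrm{Av}(\alpha)\odot\mathrm{Av}(\alpha)$ is not FO-definable for simple $\alpha$ of length at least 4. They also showed that MSO model checking is tractable for bounded tree-width, and as hard as on graphs in classes with an effective long path property.

Both negative results rest on elaborate constructions. The first sends three tracks of gadgets around a spiral and lets two of them cross once per turn. It needs a deflation argument, a lemma on spirals from [6], and a tailored Ehrenfeucht–Fraïssé strategy. The second builds tracks from pairs of points, and adds an anchor, barricades and three auxiliary tracks so that a formula can recover each cell in any of four orientations.

**Our results.** In Section 3, we reprove the inexpressibility theorem. We place identical gadgets along the diagonal and join them into a cycle, using one point per edge. Each color class is then visibly built by direct and skew sums. The two ways of forcing colors, by a copy of $\alpha$ with a point missing and by inflating points with $\alpha$, come from [7]. The arrangement is what is new. Its general plan resembles the signal senders of Burr, Erdős and Lovász [3].

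In Section 4, we reprove the hardness theorem with the same size bounds. Jelínek, Opler and Pekárek [8, Proposition 3], building on Berendsohn, Kozma and Marx [2], embedded a square grid in the incidence graph to bound tree-width from below. We observe that the interior of their grid has no further edges, and that its points can be labeled by inflating them to monotone blocks of different sizes. The standard interpretation of graphs in grids then applies, and the formula never has to find a cell or its orientation. We include the proof of the embedding. For completeness we also record the tree-width algorithm, for which we claim no new idea.

## 2 Preliminaries

We identify a permutation with any finite planar point set that realizes it and is in *general position*, meaning that no two points share an $x$- or $y$-coordinate. The orders $<_1$ and $<_2$ compare these coordinates. A *class* is a set of permutations closed under deleting points. The class $\mathrm{Av}(\alpha)$ consists of the permutations with no copy of $\alpha$. We write $[n]=\{1,\dots,n\}$.

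**Operations on permutations.** The *inflation* $\sigma[\tau_1,\dots,\tau_m]$ replaces the $i$-th point of $\sigma$ by a tiny copy of $\tau_i$, called a *block*. The *direct sum* is $\sigma\oplus\tau=12[\sigma,\tau]$ and the *skew sum* is $\sigma\ominus\tau=21[\sigma,\tau]$. A permutation is *simple* if it is not an inflation of a shorter permutation by shorter permutations.

**Observation 2.1.** *If $\alpha$ is simple of length at least 4, then $\mathrm{Av}(\alpha)$ is closed under inflations, and in particular under $\oplus$ and $\ominus$. The leftmost point of $\alpha$ is not its topmost point.*

Indeed, by simplicity, a copy of $\alpha$ in an inflation either lies in one block or meets each block at most once. Also, $\alpha$ is not of the form $1\ominus\sigma$.

**Tree-width.** The *incidence graph* $G_\pi$ joins two points of $\pi$ if they are consecutive in $<_1$ or in $<_2$. Its tree-width is denoted by $\mathrm{tw}(\pi)$.

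**FO and MSO logic.** FO formulas in TOTO are built from $=$, $<_1$ and $<_2$ by connectives and quantifiers over points. MSO formulas may also quantify over sets of points. For a formula $\theta(p,q)$, the MSO formula

$$\theta^*(p,q)\;=\;\forall X\,\Big[\big(p\in X\wedge\forall r\,\forall s\,((r\in X\wedge\theta(r,s))\to s\in X)\big)\to q\in X\Big]$$

says that $q$ can be reached from $p$ in zero or more $\theta$-steps.

## 3 Expressive Power of MSO: Merge Classes

The *merge* $\mathcal C\odot\mathcal D$ consists of the permutations whose points can be colored red and blue so that the red part lies in $\mathcal C$ and the blue part in $\mathcal D$. The class $\mathrm{Av}(\alpha)\odot\mathrm{Av}(\alpha)$ is MSO-definable, since MSO can quantify over the red set. To show that FO does not suffice, we use one textbook fact.

**Proposition 3.1** ([9, Chapter 3]). *Any two finite linear orders with at least $2^k$ elements satisfy the same FO sentences of quantifier depth at most $k$.*

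**Theorem 3.2.** *For every simple permutation $\alpha$ of length at least 4, no FO sentence in TOTO defines $\mathrm{Av}(\alpha)\odot\mathrm{Av}(\alpha)$.*

*Proof.* Draw $\alpha[\alpha,\dots,\alpha]$ inside the open unit square. Its topmost and leftmost blocks are different. Choose $\varepsilon>0$ smaller than every gap between two $x$-coordinates or two $y$-coordinates of the drawing. Now delete two points.

- From the topmost block delete the rightmost point. Let $h$ be its $y$-coordinate, and let $H$ be the rest of the block.
- From the leftmost block delete the lowest point. Let $v$ be its $x$-coordinate, and let $V$ be the rest of the block.

Call the remaining set $\Gamma$, and call its blocks other than $H$ and $V$ *full*.

For $n\ge3$, let $\pi_n$ consist of the translates $\Gamma_i=\Gamma+(i,i)$ for $i\in[n]$, together with the points

$$z_i=(i+1+v,\;i+h)\quad(1\le i<n),\qquad z_n=(n+v+\varepsilon,\;1+h-\varepsilon).$$

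This set is in general position. We write $H_i$ and $V_i$ for the copies of $H$ and $V$ in $\Gamma_i$. For $n=4$, the layout is

$$\begin{array}{|c|c|c|c|}\hline &&&\Gamma_4\\\hline &&\Gamma_3&z_3\\\hline &\Gamma_2&z_2&\\\hline \Gamma_1&z_1&&z_4\\\hline\end{array}$$

We say that $z_i$ *links* $(i,i+1)$ for $i<n$, and that $z_n$ links $(1,n)$. The linked pairs are the edges of a cycle of length $n$.

Suppose that $z$ links $(i,j)$. Up to the shift by $\varepsilon$, the point $z$ is the missing point of $H_i$ moved to the right, and also the missing point of $V_j$ moved down. Since $H$ is the topmost block and $V$ the leftmost, we get the following.

> $(*)$ Both $H_i\cup\{z\}$ and $V_j\cup\{z\}$ are copies of $\alpha$. The point $z$ lies above and to the right of $\Gamma_i\setminus H_i$, and below and to the left of $\Gamma_j\setminus V_j$.

**Claim 3.3.** *We have $\pi_n\in\mathrm{Av}(\alpha)\odot\mathrm{Av}(\alpha)$ if and only if $n$ is even.*

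*Proof of the claim.* Take a coloring of $\pi_n$ with no monochromatic $\alpha$. Every full block contains both colors. If a point of $H_i$ and a point of $V_i$ had the same color, one point of that color from each full block of $\Gamma_i$ would complete a monochromatic $\alpha$. So all of $H_i$ has a single color $c_i$, and all of $V_i$ has the other color.

If $z$ links $(i,j)$, then by $(*)$ its color differs from that of $H_i$ and from that of $V_j$. Hence $H_i$ and $V_j$ have the same color, which means $c_i\ne c_j$. The cycle is thus properly 2-colored, and $n$ is even.

Conversely, let $n$ be even. Color $H_i$ red for odd $i$ and blue for even $i$, give $V_i$ the color opposite to $H_i$, and use both colors in every full block. If $z$ links $(i,j)$, then $i$ and $j$ have different parity, so $H_i$ and $V_j$ have the same color. Give $z$ the other one. We check that the red points avoid $\alpha$. The same argument applies to the blue points.

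Let $R_i$ be the red part of $\Gamma_i$. It misses one block entirely and has fewer than $|\alpha|$ points in each block, so it avoids $\alpha$ by Observation 2.1. If a red point $z$ links $(i,j)$, then $H_i$ and $V_j$ are blue. By $(*)$, the point $z$ then lies above and to the right of $R_i$, and below and to the left of $R_j$. So the red points other than $z_n$ form the direct sum of

$$R_1,\ z_1,\ R_2,\ z_2,\ \dots,\ z_{n-1},\ R_n,$$

with the blue $z_i$ omitted. Write this sum as $R_1\oplus D\oplus R_n$.

All points of $D$ have $x\le n+v$ and $y\ge1+h$, so $z_n$ lies below and to the right of $D$. The red set is therefore

$$R_1\oplus D\oplus R_n\qquad\text{or}\qquad R_1\oplus(D\ominus1)\oplus R_n,$$

according to whether $z_n$ is blue or red. Both avoid $\alpha$ by Observation 2.1. $\diamond$

It remains to translate sentences about $\pi_n$ into sentences about $([n],<)$. Let $A=\Gamma\cup\{\star\}$. Index the points of $\pi_n$ by $[n]\times A$, with $(i,a)$ denoting $a+(i,i)$ for $a\in\Gamma$, and $(i,\star)$ denoting $z_i$.

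Each coordinate of the point indexed by $(i,a)$ has integer part $i$, $i+1$ or $1$. Which of these occurs, and the fractional part, depend only on $a$ and on whether $i=n$. The successor relation, the minimum and the maximum are FO-definable from $<$. So for fixed $a,b\in A$, each of

$$(i,a)<_1(j,b),\qquad (i,a)<_2(j,b),\qquad (i,a)=(j,b)$$

is expressed in $([n],<)$ by an FO formula in $i,j$ that does not depend on $n$.

Given an FO sentence $\varphi$ in TOTO, replace each existential (universal) quantifier over points by a disjunction (conjunction) over $a\in A$ of the same quantifier over $i\in[n]$. Replace the atomic formulas as above. The resulting sentence holds in $([n],<)$ exactly when $\pi_n\models\varphi$. By Proposition 3.1, $\varphi$ has the same truth value on all $\pi_n$ with $n$ large. By Claim 3.3, it does not define $\mathrm{Av}(\alpha)\odot\mathrm{Av}(\alpha)$. $\square$

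The proof gives slightly more. Let $\mathcal C$ be a class that contains $12$ and $21$, is closed under inflations, and omits some permutation. Take for $\alpha$ a shortest permutation outside $\mathcal C$, which is necessarily simple of length at least 4. For odd $n$, we have $\pi_n\notin\mathcal C\odot\mathcal C$ because $\mathcal C\subseteq\mathrm{Av}(\alpha)$. For even $n$, both color classes above are built by inflations from permutations shorter than $\alpha$, so they lie in $\mathcal C$. Thus $\mathcal C\odot\mathcal C$ is not FO-definable. This covers, for instance, the merges of two separable permutations.

## 4 MSO Model Checking

### 4.1 Algorithm Parameterized by Tree-width

We use Courcelle's theorem in the following form [4, 5]. For some computable $g$, an MSO sentence $\chi$ can be evaluated in time $g(|\chi|,w)\cdot n$ on any $n$-vertex directed graph with two edge labels whose underlying graph has tree-width $w$.

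**Theorem 4.1.** *For some computable $f$, whether a permutation $\pi$ of length $n$ satisfies an MSO sentence $\varphi$ in TOTO can be decided in time $f(|\varphi|,\mathrm{tw}(\pi))\cdot n$.*

*Proof.* Compute the successor relations $S_1$ and $S_2$ of the two orders in time $O(n)$, by inverting $\pi$. They form a labeled directed graph whose underlying graph is $G_\pi$. Replace each $p<_s q$ in $\varphi$ by $p\ne q\wedge S_s^*(p,q)$, and apply Courcelle's theorem. $\square$

### 4.2 Hardness for Classes with the Long Path Property

**Monotone grid classes.** A *monotone gridding matrix* $\mathcal M$ declares each of its cells to be empty, increasing or decreasing. A permutation lies in $\mathrm{Grid}(\mathcal M)$ if vertical and horizontal lines cut it into an array of rectangles whose contents obey these declarations. Any rectangle is allowed to contain no points. The vertices of the *cell graph* are the non-empty cells of $\mathcal M$. Two of them are adjacent if they lie in a common row or column with no non-empty cell between them.

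**Long path property.** A class $\mathcal C$ has the *poly-time computable long path property* if, given $k$, one can compute in time polynomial in $k$ a matrix $\mathcal M$ with $\mathrm{Grid}(\mathcal M)\subseteq\mathcal C$ whose cell graph is a path of length $k$ with no three consecutive cells in one row or column.

**Theorem 4.2.** *There is a single MSO sentence $\psi$ in TOTO such that, for every class $\mathcal C$ with the poly-time computable long path property, it is NP-hard to decide whether a given $\pi\in\mathcal C$ satisfies $\psi$.*

The theorem follows from a general reduction. We regard a graph as a vertex set with a symmetric relation $E$.

**Proposition 4.3.** *Let $\mathcal C$ have the poly-time computable long path property. From an $n$-vertex graph $G$ and an MSO sentence $\varphi$ about graphs, one can compute in polynomial time a permutation $\pi\in\mathcal C$ of length $O(n^2)$ and an MSO sentence $\psi$ in TOTO of length $O(|\varphi|)$ such that*

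$$G\models\varphi\iff\pi\models\psi.$$

*The sentence $\psi$ is determined by $\varphi$ alone.*

*Proof of Theorem 4.2.* Apply Proposition 4.3 to an MSO sentence expressing 3-colorability. $\square$

*Proof of Proposition 4.3.* Let the vertex set of $G$ be $[n]$.

**Construction of $\pi$.** Compute the matrix $\mathcal M$ for $k=2n+3$. Let $v_0,\dots,v_{2n+2}$ be consecutive cells of its path, with $v_c$ in column $x_c$ and row $y_c$. The non-empty cells of any row or column form a subpath, so there are at most two of them. Hence two cells share a row or column only if they are consecutive, and the steps of the path alternate between rows and columns.

Choose signs $\xi_c,\eta_c\in\{-1,1\}$ so that

- $\xi_c\eta_c=1$ if and only if $v_c$ is increasing, and
- cells in the same column have the same $\xi$, and cells in the same row have the same $\eta$.

This is a consistent orientation in the sense of Vatter and Waton [10]. It can be chosen greedily along the path: each new cell inherits one sign from its predecessor, and the first condition determines the other.

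Put $L=2n+4$. For $a,b\in\{0,\dots,n+1\}$, define

$$P(a,b)=(Lx_c+\xi_c t,\;Ly_c+\eta_c t),\qquad\text{where } c=a+b,\quad t=a-b.$$

We call $t$ the *offset* of the point. A pair $(a,b)$ is *inner* if $a,b\in[n]$, and *outer* otherwise.

**Claim 4.4.** *The points $P(a,b)$ form a permutation $\sigma\in\mathrm{Grid}(\mathcal M)$. For inner $(a,b)$, the neighbors of $P(a,b)$ in $G_\sigma$ are exactly the four points $P(a\pm1,b)$ and $P(a,b\pm1)$, and each is consecutive with $P(a,b)$ in only one order.*

*Proof of the claim.* Since $|t|<L/2$, the points with $a+b=c$ lie inside the square of side $L$ centered at $(Lx_c,Ly_c)$, on a line of slope $\xi_c\eta_c$. These squares give the required gridding.

Suppose that the points with parameters $(c,t)$ and $(c',t')$ share an $x$-coordinate. Then $v_c$ and $v_{c'}$ lie in one column, so $|c-c'|\le1$ and $\xi_c=\xi_{c'}$. Hence $t=t'$. As $c\equiv t$ and $c'\equiv t'\pmod 2$, also $c=c'$. The same argument works for $y$-coordinates, so the points are distinct and in general position.

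Let $(a,b)$ be inner. The points $P(a+1,b)$ and $P(a,b+1)$ lie in $v_{c+1}$ and have offsets $t\pm1$. The points $P(a-1,b)$ and $P(a,b-1)$ lie in $v_{c-1}$ and also have offsets $t\pm1$. One of these two cells shares its column with $v_c$, and the other shares its row. So one pair differs from $P(a,b)$ by $\pm1$ in the $x$-coordinate, and the other pair by $\pm1$ in the $y$-coordinate. All coordinates are integers, so these are its two neighbors in $<_1$ and its two neighbors in $<_2$. $\diamond$

To each inner pair $(a,b)$ we attach four bits:

$$\beta_1=a\bmod2,\qquad\beta_2=b\bmod2,\qquad\beta_3=1\iff a=b,\qquad\beta_4=1\iff E(a,b).$$

We obtain $\pi$ from $\sigma$ by inflating each $P(a,b)$ to a block $B(a,b)$ that is increasing or decreasing according to its cell $v_{a+b}$. Its size is

$$|B(a,b)|=\begin{cases}1+\beta_1+2\beta_2+4\beta_3+8\beta_4&\text{if $(a,b)$ is inner,}\\ 17&\text{if $(a,b)$ is outer.}\end{cases}$$

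Each cell stays monotone in its prescribed direction, so $\pi\in\mathrm{Grid}(\mathcal M)\subseteq\mathcal C$. The length of $\pi$ is at most $17(n+2)^2$, and $\pi$ is computable in polynomial time.

**Construction of $\psi$.** Let $\mathit{adj}(p,q)$ say that $p$ and $q$ are consecutive in at least one order, and let $\mathit{bond}(p,q)$ say that they are consecutive in both. These are FO formulas.

Successive points of a block are bonded. By Claim 4.4, no bond joins an inner block to another block. Hence each inner block is a connected component of the bond relation, of size at most 16. Every other component is a union of outer blocks, and so has size at least 17.

For each $k\le16$, MSO can say that exactly $k$ points $q$ satisfy $\mathit{bond}^*(p,q)$. Disjunctions of these formulas give

- a formula $\mathit{inner}(p)$, true when $p$ lies in an inner block, and
- formulas $\mathit{bit}_s(p)$ for $s\in[4]$, true when $p$ lies in an inner block with $\beta_s=1$.

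For $s\in\{1,2\}$, set

$$\mathit{step}_s(p,q)=\mathit{inner}(p)\wedge\mathit{inner}(q)\wedge\mathit{adj}(p,q)\wedge\big(\mathit{bit}_s(p)\leftrightarrow\mathit{bit}_s(q)\big).$$

Each block is connected in $G_\pi$. By Claim 4.4, two distinct inner blocks $B(a,b)$ and $B(a',b')$ are joined by an edge exactly when $|a-a'|+|b-b'|=1$. Such an edge preserves $\beta_1$ exactly when $a=a'$, and preserves $\beta_2$ exactly when $b=b'$. So for points $p\in B(a,b)$ and $q\in B(a',b')$ of any inner blocks,

$$\mathit{step}_1^*(p,q)\iff a=a',\qquad\qquad\mathit{step}_2^*(p,q)\iff b=b'.$$

Finally, define

$$\begin{aligned}\mathit{vertex}(p)&=\mathit{bit}_3(p)\wedge\forall q\,\big(\mathit{bond}(p,q)\to p<_1q\big),\\ \mathit{edge}(p,q)&=\exists r\,\big(\mathit{bit}_4(r)\wedge\mathit{step}_1^*(r,p)\wedge\mathit{step}_2^*(r,q)\big).\end{aligned}$$

The first formula selects the leftmost point $p_a$ of $B(a,a)$ for each $a\in[n]$. In $\mathit{edge}(p_a,p_b)$, the last two conjuncts say that $r\in B(a,b)$, so the formula holds exactly when $E(a,b)$ does. The two formulas therefore define a copy of $G$ in $\pi$.

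Obtain $\psi$ from $\varphi$ by restricting the element quantifiers to $\mathit{vertex}$ and replacing $E$ by $\mathit{edge}$. The set quantifiers need no change, because membership is only tested for the points $p_a$. Then $G\models\varphi$ if and only if $\pi\models\psi$. Since $\mathit{vertex}$ and $\mathit{edge}$ are fixed formulas, $\psi$ has length $O(|\varphi|)$ and depends only on $\varphi$. $\square$
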